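# Detecting linear dependence on semiabelian varieties: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semiabelian varieties over $\overline{\mathbb Q}$ on which reduction maps detect membership in finitely generated subgroups, and also those on which they detect it up to torsion. For abelian varieties this removes the torsion ambiguity from a theorem of Banaszak and Krasoń and proves its converse.

## 1. Introduction

The purpose of this paper is to decide on which semiabelian varieties linear dependence of points can be detected by reduction maps. Let
$$0\to T\to G\xrightarrow{\ \pi\ }A\to 0$$
be an extension of an abelian variety by a torus over a number field $F$. We say that a subgroup $\Theta\subset G(\overline F)$ has property (LG) if, for every $P\in\Theta$ and every finitely generated subgroup $\Lambda\subset\Theta$,
$$r_v(P)\in r_v(\Lambda)\ \text{ for almost all } v\quad\Longrightarrow\quad P\in\Lambda .$$
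Here $r_v$ is reduction at a prime $v$ of any number field over which $G$, $P$ and $\Lambda$ are defined. Property (LG$_{tor}$) is the same statement with the conclusion $P\in\Lambda+\Theta_{tor}$.

Let $A$ be isogenous to $\prod_i A_i^{e_i}$, with the $A_i$ simple and pairwise nonisogenous. Put
$$D_i=\operatorname{End}(A_i)\otimes\mathbb Q,\qquad h_i=\dim_{D_i}H_1(A_i(\mathbb C);\mathbb Q).$$
Let $a_i$ be the multiplicity of $A_i$ in the largest abelian subvariety of $G$, and let $c_i=e_i-a_i$. Put
$$\epsilon_i=1,\ 0,\ -2,\ -1\quad\text{for $D_i$ of Albert type I, II, III, IV respectively.}$$
Call $i$ *exceptional* if $D_i$ has type III, $(h_i,a_i,c_i)=(2,0,1)$, and for every prime $l$ the module $V_l(A_i)$ contains a free $D_i\otimes\mathbb Q_l$-submodule of rank one that is totally isotropic for the Weil pairing of a polarization. Consider two conditions on $i$:

- **(C1)** $a_i\le h_i$, and either $c_i=0$, or $e_i\le h_i+\epsilon_i$, or $i$ is exceptional.
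- **(C2)** $a_i\le h_i$, and either $c_i\le h_i$ or $e_i\le 2h_i+\epsilon_i$.

In Sections 5 and 6 we establish the following classification.

**Theorem A.** *Let $G/F$ be a semiabelian variety, and take the above invariants over $\overline F$.*

1. *$G(\overline F)$ has* (LG) *if and only if $\dim T\le1$ and every $i$ satisfies* (C1).
2. *$G(\overline F)$ has* (LG$_{tor}$) *if and only if $\dim T\le1$ and every $i$ satisfies* (C2).

*In particular, for an abelian variety each of the two properties is equivalent to $e_i\le h_i$ for all $i$.*

A connected algebraic group over $\overline F$ that is not semiabelian contains $\mathbb G_a$, where $P=1$, $\Lambda=2\mathbb Z$ is a counterexample (cf. [Ko, Prop. 3.2]). So part 1 lists all connected algebraic groups with property (LG).

For nonsplit extensions the two properties differ, and both can hold when they fail for $A$. For example, let $G$ be an extension of $E^e$ by $\mathbb G_m$ with no nonzero abelian subvariety, where $E$ is an elliptic curve and $e\geq1$. If $E$ has no complex multiplication, then (LG) holds exactly for $e\le3$ and (LG$_{tor}$) exactly for $e\le5$. The bound for $E^e$ itself is $2$. If $E$ has complex multiplication, then (LG) always fails, and (LG$_{tor}$) holds only for $e=1$.

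The subject goes back to A. Schinzel [Sch], who proved (LG) for $\mathbb G_m$ and disproved it for $\mathbb G_m^2$. W. Gajda raised the question for abelian varieties in 2002. T. Weston [We] obtained (LG$_{tor}$) when the endomorphism ring is commutative. G. Banaszak and P. Krasoń [BK, Theorem A] obtained (LG$_{tor}$) for abelian varieties with all $e_i\le h_i$, and gave counterexamples on squares of certain CM elliptic curves. P. Jossen and A. Perucca [JP] independently gave a counterexample on a power of an elliptic curve. Jossen [Jo1] proved (LG) for geometrically simple abelian varieties. Results under restrictions on $\Lambda$ can be found in [BGK], [Pe1] and the survey [Pe2].

Theorem A strengthens the theorem of [BK] in three ways. It removes the torsion ambiguity in the whole range $e_i\le h_i$, it shows that every abelian variety outside this range carries a counterexample, and it covers all semiabelian varieties.

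E. Kowalski [Ko] posed the problem for cyclic $\Lambda$ on general algebraic groups, and Perucca [Pe1] solved it affirmatively for products of an abelian variety and a torus. Proposition 6.3 shows that the answer is negative for a nonsplit semiabelian surface.

The proof of Theorem A rests on an exact description of the $l$-primary parts of the reduction maps (Theorem 3.1). As in [Jo1], we use the Lie algebra of the Galois image attached to a 1-motive. As in [BK], we use Bogomolov's homotheties and a trace duality. The description is quadratic on the deficient points of Jacquinot and Ribet [JR]. This turns the problem into one about skew-hermitian forms over $l$-adic fields, which is the source of the numbers $\epsilon_i$.

It is also natural to keep the number field fixed. Then only the $F$-simple factors matter, and the Mordell–Weil ranks enter.

**Theorem B.** *Suppose that $T$ is split over $F$. Take the invariants over $F$, so that the $A_i$ are $F$-simple and $D_i=\operatorname{End}_F(A_i)\otimes\mathbb Q$. Put $n_i=\dim_{D_i}A_i(F)\otimes\mathbb Q$.*

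1. *If $\dim T\le1$ and every $i$ satisfies* (C1), *then $G(F)$ has* (LG).
2. *$G(F)$ has* (LG$_{tor}$) *if and only if $\dim T\le1$ and every $i$ satisfies* (C2) *or $n_i\le h_i$.*

We do not give a numerical converse to part 1. Section 7 shows that (LG) over a fixed field is not even an isogeny invariant.

## 2. Notation and general setup

In Sections 2–5 we assume that $G\neq0$ and that $T$ is $0$ or $\mathbb G_m$. All invariants are taken over $F$. The subscripts $\mathbb Q$ and $l$ denote tensor product with $\mathbb Q$ and $\mathbb Q_l$. We write $V,V_A,V_T,W_i$ for the rational $l$-adic Tate modules of $G,A,T,A_i$, and we fix an isomorphism $\mathbb Q_l(1)\cong\mathbb Q_l$. The lattice
$$X=\operatorname{Hom}(T_l(G),\mathbb Z_l)\subset V^*$$
is the group of homomorphisms $G[l^\infty]\to\mathbb Q_l/\mathbb Z_l$.

If $T=\mathbb G_m$, then $G$ is the fibre over a point $q\in A^\vee(F)$ of the Poincaré biextension $\mathcal P$ of $A\times A^\vee$. If $T=0$, put $q=0$.

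Choose an isogeny $A\to\prod A_i^{e_i}$ and polarizations of the $A_i$. Up to isogeny, these identify both $A$ and $A^\vee$ with $\prod A_i^{e_i}$. The Weil pairing $\langle\ ,\ \rangle$ becomes the sum of the alternating pairings on the $W_i$. The dual of a map $A^\vee\to A$ becomes its conjugate transpose $*$ for the Rosati involutions. We use these identifications only on vector spaces, and never change $G$ itself.

After modifying the isogeny by an element of $\prod GL_{e_i}(D_i)$, the component of $q$ in $A_i(F)_{\mathbb Q}^{e_i}$ is $(0,q_i)$, where $q_i$ is a column of $D_i$-independent points. A map $A_i\to A$ lifts to $G$ exactly when its dual kills $q$. Hence $q_i$ has $c_i$ entries. Up to isogeny,
$$A=A'\times A'',\qquad A'=\prod A_i^{a_i},\quad A''=\prod A_i^{c_i},$$
and $A'$ is the image of the largest abelian subvariety $G'$ of $G$.

Complete $q_i$ to a $D_i$-basis of $A_i(F)_{\mathbb Q}$ by a column $p_i$ of $m_i=n_i-c_i$ points. We omit the index $i$ from families indexed by it. Every element of $A(F)_l$ is then uniquely of the form
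$$(fp+gq,\ f'p+kq),\tag{2.1}$$
with matrices $f,g,f',k$ over $D_l$.

Let $T=\mathbb G_m$, and let $\varphi:A^\vee\to A$ be a homomorphism over $F$. There is a unique morphism $R_\varphi:A^\vee\to\mathcal P$ such that $R_\varphi(y)$ lies over $((\varphi-\varphi^\vee)y,\,y)$ and $R_\varphi(0)=1$ [BE, Prop. 3.1]. The point $R_\varphi(q)\in G(F)$ is called a *Ribet point*. Its divisibility property goes back to [JR].

**Lemma 2.1.** *If $Nq'=q$, then $R_\varphi(q)$ is divisible by $N$ in $G(F(q'))$.*

*Proof.* Let $[N]_1,[N]_2$ be the multiplications for the two partial group laws of $\mathcal P$. The points $R_\varphi(Ny)$ and $[N]_1[N]_2R_\varphi(y)$ lie in the same fibre. Their ratio is a morphism $A^\vee\to\mathbb G_m$ with value $1$ at $0$, so they are equal. Thus $[N]_2R_\varphi(q')\in G(F(q'))$ is an $N$-th division point of $R_\varphi(q)$. ∎

Let $k=(k_i)$, with $k_i\in M_{c_i}(D_i)$ and $k^*=-k$, and extend it by zero to a map $A^\vee\to A$ up to isogeny. For $k$ in a $\mathbb Q$-basis of the space of such families, choose $N\geq 1$ such that $Nk$ is a homomorphism, and put $R(k)=\frac1{2N}R_{Nk}(q)\in G(F)_{\mathbb Q}$. Extend $R$ linearly and define
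$$\Delta=G'(F)_{\mathbb Q}\oplus\operatorname{Im}R\subset G(F)_{\mathbb Q}.$$
Then $\pi$ maps $\Delta_l$ isomorphically onto the set of elements (2.1) with $f'=0$ and $k^*=-k$. If $T=0$, put $\Delta=A(F)_{\mathbb Q}$.

A finitely generated group $\Gamma\subset G(F)$ is called *large* if $\Gamma_{\mathbb Q}\supset\Delta$. Clearly $G(F)$ has (LG), or (LG$_{tor}$), if and only if every large $\Gamma$ has it.

For an $F$-point $P$ of a semiabelian variety, and a Galois automorphism $\sigma$ fixing its $l$-power torsion, let $\kappa_P(\sigma)=(\sigma P_j-P_j)_j$, where $l^jP_j=P$. This Kummer map is additive and functorial in $P$, and we extend it linearly. Put $\mathcal H=\operatorname{Gal}(\overline F/F(A[l^\infty],\mu_{l^\infty}))$. We use three known results.

- **(K1)** Take $D_i$-independent points of $A_i(F)$ for each $i$, and finitely many multiplicatively independent elements of $F^\times$. Their joint Kummer map on $\mathcal H$ has open image in the corresponding product of Tate modules ([Ri], [Be, Theorem 2]; cf. [BK, Lemma 3.2]).
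- **(K2)** The Lie algebra of the Galois image in $GL(V_A)$ contains the identity [Bo].
- **(K3)** If $T=\mathbb G_m$ and $\sigma\in\mathcal H$, then $\sigma-1$ acts on $V$ by $x\mapsto\pm\langle\pi x,\kappa_q(\sigma)\rangle\in V_T$, with a fixed sign. This is the Cartier duality between $G$ and the 1-motive $[\mathbb Z\to A^\vee]$ given by $q$ [De, 10.2].

## 3. The reduction map

Fix a prime $l$ and a finitely generated group $\Gamma\subset G(F)$. Let $\Gamma^{div}$ be the group of $P\in G(\overline F)$ with $l^jP\in\Gamma$ for some $j$. Let $\mathcal E$ be the set of homomorphisms
$$\rho:\Gamma^{div}\to G[l^\infty]$$
that are the identity on $G[l^\infty]$. It is nonempty because $G[l^\infty]$ is divisible. It is an affine space under
$$\operatorname{Hom}(\Gamma\otimes\mathbb Z[1/l],\,V/T_l(G))=\operatorname{Hom}(\Gamma_l,V),$$
where $s:\Gamma_l\to V$ corresponds to $P\mapsto l^{-j}s(l^jP)\bmod T_l(G)$. The Galois group of $F$ acts continuously and affinely on $\mathcal E$ by conjugation.

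For almost all $v$, and every prime $\bar v$ of $\overline F$ over $v$, the group $\Gamma^{div}$ is integral and unramified at $\bar v$, and reduction is an isomorphism on $l$-power torsion. Taking the $l$-primary part of the reduction therefore defines a point $\rho_{\bar v}\in\mathcal E$. It is fixed by Frobenius at $\bar v$.

The affine action corresponds to an extension of Galois representations
$$0\to V\to\widetilde V\to\Gamma_l\to0$$
whose set of linear sections is $\mathcal E$. The following two facts are immediate from the definition of the action. For $\sigma\in\mathcal H$, the map $\Gamma_l\to V_A$ induced by $\sigma-1$ is $\gamma\mapsto-\kappa_{\pi\gamma}(\sigma)$. If $\sigma$ acts trivially on $V$, then $\sigma-1$ is the map $\gamma\mapsto-\kappa_\gamma(\sigma)$.

Let $\mathfrak g$ be the Lie algebra of the Galois image in $GL(\widetilde V)$. Let $\mathfrak u\subset\mathfrak g$ be the ideal acting as zero on $V_A$ and $V_T$. It is the Lie algebra of the unipotent image of $\mathcal H$.

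By (K2) and the Weil pairing, some $\xi\in\mathfrak g$ acts as $0,1,2$ on $\Gamma_l,V_A,V_T$ respectively. (If $A=0$, use the cyclotomic character.) Its eigenspaces give a grading
$$\widetilde V=\Gamma_l\oplus V_A\oplus V_T,$$
and its kernel is a section $\rho_0\in\mathcal E$. Since $\operatorname{ad}\xi$ preserves $\mathfrak u$, we have $\mathfrak u=\mathfrak u_1\oplus\mathfrak u_2$, where
$$\mathfrak u_1\subset\operatorname{Hom}(\Gamma_l,V_A)\oplus\operatorname{Hom}(V_A,V_T),\qquad \mathfrak u_2\subset\operatorname{Hom}(\Gamma_l,V_T).$$
Define
$$S=\{\alpha+\tfrac12\beta\alpha+z:\ (\alpha,\beta)\in\mathfrak u_1,\ z\in\mathfrak u_2\}\subset\operatorname{Hom}(\Gamma_l,V).\tag{3.1}$$
We may keep the same $\rho_0$ and $S$ when we replace $F$ by a finite extension, or $\Gamma$ by $\Gamma+G[l^j]$ over such an extension, because $\mathcal E$ and $\mathfrak g$ do not change.

**Theorem 3.1.**

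1. *For almost all $v$ and all $\bar v\mid v$ we have $\rho_{\bar v}\in\rho_0+S$.*
2. *For each $\rho\in\rho_0+S$ there is a set of primes $v$ of positive density such that $\rho_{\bar v}|_\Gamma=\rho|_\Gamma$ for some $\bar v\mid v$.*

*Proof.* **Step 1.** A direct computation shows that the kernel of $\xi-\alpha-\beta-2z$ is the section $\rho_0+\alpha+\frac12\beta\alpha+z$. So $\rho_0+S$ is the set of kernels of the elements of $\xi+\mathfrak u$. These are all the elements of $\mathfrak g$ acting as $0,1,2$ on the three subquotients. Hence $\rho_0+S$ is Galois stable.

Its image in $\mathcal E/\operatorname{Hom}(\Gamma_l,V_T)$ is an affine subspace. The fibres over this image are cosets of $\mathfrak u_2$. Indeed, if $(\alpha,\beta)$ and $(\alpha,\beta')$ lie in $\mathfrak u_1$, then $(\beta-\beta')\alpha$ is their bracket.

By the Weil bounds, Frobenius has no eigenvalue $1$ on $V$. An affine map whose linear part has no eigenvalue $1$ has a unique fixed point, and this point lies in every stable affine subspace. Apply this first to the image of $\rho_0+S$, and then to the fibre over the fixed point. We obtain a fixed point of Frobenius in $\rho_0+S$, which must be $\rho_{\bar v}$.

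**Step 2.** Let $\rho$ be the kernel of $\xi'\in\xi+\mathfrak u$. For large $j$ the element $\sigma=\exp(l^j\xi')$ lies in the Galois image. It fixes $\rho$ and has no eigenvalue $1$ on $V$. Every $\tau$ near $\sigma$ therefore has a unique fixed point in $\mathcal E$, depending continuously on $\tau$.

For $\tau$ close enough to $\sigma$, this fixed point lies in $\rho+\operatorname{Hom}(\Gamma,T_l(G))$, so it agrees with $\rho$ on $\Gamma$. The Chebotarev density theorem finishes the proof. ∎

Call a character $\chi:\Gamma\to\mathbb Q_l/\mathbb Z_l$ *detected* if there are $\phi\in X$ and $s\in S$ such that, on $\Gamma$,
$$\chi=\phi\circ(\rho_0+s)=\phi\rho_0+(\phi s\bmod\mathbb Z_l).$$

**Proposition 3.2.** *The group $\Gamma$ has* (LG) *if and only if, for every $l$, every character $\Gamma\to\mathbb Q_l/\mathbb Z_l$ is detected. It has* (LG$_{tor}$) *if and only if this holds for the characters vanishing on $\Gamma_{tor}$.*

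*Proof.* If $P\notin\Lambda$, then for some $l$ a character $\chi$ kills $\Lambda$ but not $P$. If $P\notin\Lambda+\Gamma_{tor}$, we can make it kill $\Gamma_{tor}$ too. If $\chi$ is detected, Theorem 3.1(2) shows that it factors through $r_v$ for a set of $v$ of positive density. For these $v$ we have $r_v(P)\notin r_v(\Lambda)$.

Conversely, suppose that $\chi$ is not detected. If $\chi$ factors through $r_v$, then it factors through $\rho_{\bar v}$, and so equals $\phi\rho_{\bar v}$ for some $\phi\in X$. By Theorem 3.1(1), therefore, $\chi(\Gamma\cap\ker r_v)\neq0$ for almost all $v$.

Take $\Lambda=\ker\chi$, and $P\in\Gamma$ with $\chi(P)$ of order $l$. Every nonzero subgroup of $\mathbb Q_l/\mathbb Z_l$ contains $\chi(P)$. Thus $P\in\Lambda+\ker r_v$ for almost all $v$, but $P\notin\Lambda$. If $\chi$ kills torsion, then $\Lambda\supset\Gamma_{tor}$. ∎

It remains to make $\mathfrak u$ explicit. Its structure is known in greater generality (see [JR], [Jo2]). We prove the form we need.

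**Lemma 3.3.** *Let $\Gamma$ be large, and choose the sign of the identification $V_T=\mathbb Q_l$ suitably if $T\ne0$.*

1. *The space $\mathfrak u_1$ consists of the following pairs $(\alpha,\beta)$, with $u\in\prod W_i^{m_i}$ and $b\in\prod W_i^{c_i}$ arbitrary. If $\pi\gamma$ is given by (2.1), then*
$$\alpha(\gamma)=(fu+gb,\ f'u+kb),\qquad \beta(x',x'')=\langle x'',b\rangle .$$
2. *The space $\mathfrak u_2$ consists of all maps $\Gamma_l\to V_T$ vanishing on $\Delta_l$.*

*Proof.* The space $\mathfrak u$ is spanned by the elements $\log\sigma$ with $\sigma\in\mathcal H$. By (K3), the degree one part of $\log\sigma$ has the stated form, with $u=-\kappa_p(\sigma)$ and $b=-\kappa_q(\sigma)$. So (K1) gives part 1.

For part 2 we may assume $T=\mathbb G_m$. We must show that the common kernel of $\mathfrak u_2$ is $\Delta_l$. The space $\mathfrak u_2$ is spanned by the maps $\gamma\mapsto\kappa_\gamma(\sigma)\in V_T$, for $\sigma\in\mathcal H$ with $\kappa_p(\sigma)=\kappa_q(\sigma)=0$. Such a map kills $G'(F)$ because $V_l(G')\cap V_T=0$. It kills the Ribet points by Lemma 2.1.

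Conversely, let $\mathfrak u_2$ kill $\gamma\in\Gamma_l$, and write $\pi\gamma$ as in (2.1). Since $[\mathfrak u_1,\mathfrak u_1]\subset\mathfrak u_2$, we have
$$\langle f'u+kb,\tilde b\rangle=\langle f'\tilde u+k\tilde b,b\rangle\quad\text{for all }u,b,\tilde u,\tilde b.$$
Hence $f'=0$ and $k^*=-k$. After subtracting an element of $\Delta_l$, we have $\gamma\in(\Gamma\cap T(F))_l$. Now (K1), applied to $p$, $q$ and a basis of $\Gamma\cap T(F)$ modulo torsion, forces $\gamma=0$. ∎

## 4. Remarks on skew-hermitian modules

In this section we fix $i$ and omit it. The module $W$ is free of rank $h$ over $D_l$. Let $\operatorname{tr}$ denote the reduced trace to $\mathbb Q_l$. There is a unique nondegenerate skew-hermitian form $H:W\times W\to D_l$ with $\langle dx,y\rangle=\operatorname{tr}(dH(x,y))$ for all $d\in D_l$.

For columns $x\in W^r$ and $y\in W^{r'}$, let $H(x,y)$ be the $r\times r'$ matrix of values of $H$. Then
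$$H(y,x)=-H(x,y)^*,\qquad \langle gx,y\rangle=\operatorname{tr}(gH(x,y))\tag{4.1}$$
for every $r'\times r$ matrix $g$.

Write $\mathrm M_{r,r'}$ for the space of $r\times r'$ matrices over $D_l$, and $\mathrm{Sk}_r$ for the skew-hermitian $r\times r$ matrices. We regard the latter as forms on row vectors.

Call $y\in W^r$ *free* if its entries are linearly independent over $D_l$. In that case $H(x,y)$ takes all possible values as $x$ varies.

Call $M\in\mathrm{Sk}_r$ *generic* if it is invertible or, in type I with $r$ odd, if it has corank one over each factor of $D_l$. Generic matrices are dense, and the isometry class of each is open. For invertible $M$, openness holds because $g\mapsto gMg^*$ is a submersion. In type I there is only one generic class.

If $r\le h$, the free $y\in W^r$ with $H(y,y)$ generic are dense. Indeed, the condition is Zariski open, and it holds for the first $r$ vectors of an orthogonal basis of $W$ (of a symplectic basis in type I).

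Everything decomposes over the places $\lambda\mid l$ of the maximal totally real subfield of the centre of $D$. By Morita equivalence and rescaling, nondegenerate forms over $D_\lambda$ correspond to the following classical spaces; see [Mu, §21] and [Sc, Chapters 6, 7, 10]. A free module of rank $r$ corresponds to a space of dimension $\delta r$.

- **(a)** Type I ($\delta=1$), or type II with $D_\lambda$ split ($\delta=2$): symplectic spaces.
- **(b)** Type II with $D_\lambda$ a division algebra ($\delta=1$): quaternionic hermitian spaces. They are classified by dimension.
- **(c)** Type III with $D_\lambda$ split ($\delta=2$): quadratic spaces. Anisotropic ones have dimension at most $4$, and exactly one of them, denoted $Q$, has dimension $4$.
- **(d)** Type III with $D_\lambda$ a division algebra ($\delta=1$): quaternionic skew-hermitian spaces. They are classified by dimension and determinant, that is, the reduced norm of a Gram matrix modulo squares. Lines have all determinants except $-1$. Anisotropic spaces have dimension at most $3$.
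- **(e)** Type IV with $\lambda$ not split in the centre, so that $D_\lambda$ is an algebra of $\delta\times\delta$ matrices: hermitian spaces over a quadratic extension. There are two in each positive dimension, and anisotropic ones have dimension at most $2$.
- **(f)** Type IV with $\lambda$ split in the centre: the involution exchanges two factors of $D_\lambda$, and nondegenerate free modules are classified by rank.

Witt cancellation holds in all cases. Places of kind (c) exist in type III, and places of kind (e) exist in type IV.

**Lemma 4.1.** *Let $1\le d\le r$. The inequality $r\ge 2d-\epsilon$ holds if and only if, for every $l$, every generic form in $\mathrm{Sk}_r$ has a totally isotropic free submodule of rank $d$.*

*Proof.* In type I the maximal totally isotropic subspaces have dimension $\lceil r/2\rceil$, which gives the claim. In the other types $r\ge2d$ is necessary, and it is sufficient at places of kinds (a), (b) and (f).

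In case (e) the Witt index is at least $(\delta r-2)/2$, so $r\ge2d+1$ suffices. For $r=2d$ the nonhyperbolic form fails.

In cases (c) and (d) the Witt index is at least $r-2$ and $(r-3)/2$ respectively, so $r\ge2d+2$ suffices. For $r=2d$ or $2d+1$, the sum of $Q$ and $r-2$ hyperbolic planes has index less than $2d$. ∎

Recall that $n=m+c$. Define
$$\Sigma=\{(H(u,y),\ H(b,y),\ H(b,x)+H(x,b))\}\subset \mathrm M_{m,a}\times\mathrm M_{c,a}\times\mathrm{Sk}_c,$$
where $u\in W^m$, $y\in W^a$ and $b,x\in W^c$.

**Lemma 4.2.** *The set $\Sigma$ is dense for every $l$ if and only if $n\le h$ or* (C2) *holds.*

*Proof.* If $n\le h$, take $(u,b)$ free. Then all values are attained. So let $n>h$.

If $a>h$, the $n\times a$ matrix formed by the first two coordinates has no invertible square submatrix of size $h+1$. Hence $\Sigma$ is not dense.

Let $a\le h$. Free $y$ are dense, and for them $H(u,y)$ is arbitrary. So $\Sigma$ is dense if and only if its projection $\Sigma'$ to the last two factors is dense. If $c\le h$, a free $b$ shows that $\Sigma'$ is the whole space.

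Let $c>h$. We claim that $(N,M)\in\Sigma'$ if and only if some free submodule $L\subset D_l^c$ of rank $c-h$ satisfies
$$LN=0,\qquad LML^*=0.$$
Given $b$, the kernel of the map $D_l^c\to W$ defined by $b$ contains a free module of rank $c-h$, since $D_l$ is semisimple. This proves one direction. For the other, change basis so that $L$ is spanned by the last $c-h$ basis vectors. Let $b$ be a basis of $W$ followed by zeros. Then $H(b,y)$ and $H(b,x)$ are arbitrary matrices whose last $c-h$ rows vanish, and the claim follows.

Restrict to the dense open set where the top $a\times a$ block of $N$ is invertible. There the left kernel of $N$ is free of rank $c-a$, with a basis depending continuously on $N$. The restriction of $M$ to this kernel is generic on a dense set of pairs $(N,M)$, and each generic class occurs on a nonempty open set.

Thus $\Sigma'$ is dense if and only if every generic form in $\mathrm{Sk}_{c-a}$ has a totally isotropic free submodule of rank $c-h$. By Lemma 4.1 this holds for all $l$ exactly when $c-a\ge2(c-h)-\epsilon$, that is, when $e\le2h+\epsilon$. ∎

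**Lemma 4.3.** *Suppose that* (C1) *holds. Let $y\in W^a$ be free, with $H(y,y)$ generic. Then the pairs $(H(w,y),H(w,w))$, for $w\in W^c$, are dense in $\mathrm M_{c,a}\times\mathrm{Sk}_c$.*

*Proof.* We may assume $c\ge1$. In type I, work at one place. For a pair $(N,M')$ consider
$$M=\begin{pmatrix}H(y,y)&-N^*\\ N&M'\end{pmatrix}.\tag{4.2}$$
This matrix is alternating of size at most $h+1$. Since $h$ is even, its rank is at most $h$. So the quotient by its radical embeds isometrically in $W$. For a dense set of $N$ the first $a$ rows of $M$ are independent, and then so are the images of the first $a$ basis vectors. Witt's extension theorem lets us assume that these images form $y$. The remaining images form the required $w$.

In the other types write $W=Y\perp Z$, where $Y$ is spanned by $y$. The value $H(w,y)$ can be prescribed, and it determines the component of $w$ in $Y^c$. So it suffices to embed every nondegenerate free module $U$ of rank $c$ isometrically in $Z$.

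If $e\le h+\epsilon$, then $Z\perp(-U)$ has rank $h-a+c\ge2c-\epsilon$. By Lemma 4.1 it contains a hyperbolic module of rank $2c$, which is isometric to $U\perp(-U)$. Cancelling $-U$ gives the embedding. In the exceptional case $Z=W$ is itself isometric to $U\perp(-U)$. ∎

**Lemma 4.4.** *Suppose that $a\le h$ and that* (C1) *fails. Then there are a prime $l$, a column $y\in W^a$, and a matrix $M\in\mathrm{Sk}_e$ of the form (4.2) which is not a limit of Gram matrices $H(x,x)$ with $x\in W^e$.*

*Proof.* We have $c\ge1$ and $e>h+\epsilon$. In type I, let $y$ consist of the first $a$ vectors of a symplectic basis, listed in hyperbolic pairs. Extend $H(y,y)$ to a generic $M$. Its rank is at least $h+2$, while Gram matrices have rank at most $h$.

In the other types, it suffices to find $y$ with $H(y,y)$ invertible, and a nondegenerate free $U$ of rank $c$ that does not embed in $Z=y^\perp$. Then, by cancellation, the open isometry class of $M=H(y,y)\perp U$ contains no Gram matrix. It is enough to arrange this at one place $\lambda$.

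If $e>h$, any choice works. If $e=h$, the type is III or IV, and we choose $U\not\cong Z$ at a place of kind (c) or (e).

There remains type III with $e=h-1$. At a place of kind (c), $Z$ corresponds to a quadratic space of dimension $2c+2$. Suppose that $c\ge2$, or that $Z$ is not hyperbolic. Since $Q\cong-Q$, the anisotropic part of $Z\perp(-Q)$ then has even dimension at most $2c$. Choose $U$ of dimension $2c$ in the Witt class of $Z\perp(-Q)$. Then $Z\perp(-U)$ is Witt equivalent to $Q$. An embedding $U\subset Z$ would make it equivalent to a plane, which is impossible.

If $c=1$ and $a\ge1$, the quadratic space corresponding to $W$ has dimension at least $6$. It splits off a hyperbolic plane, so it has nondegenerate subspaces of dimension $4$ with any determinant. Choose a nonhyperbolic one as $Z$, and let $y$ be a basis of the module corresponding to its orthogonal complement. The preceding paragraph applies.

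Finally, let $c=1$ and $a=0$, so that $h=2$. The index is not exceptional, so $Z=W$ is nonhyperbolic at some place. If this place has kind (c), we are done. If it has kind (d), then $Z$ has determinant $\mu\ne1$. A line $U$ of determinant $-\mu$ exists. It does not embed in $Z$, since its complement would have determinant $-1$. ∎

## 5. Detecting linear dependence on semiabelian varieties

Let $\Gamma$ be large, and choose $\nu$ with $l^\nu\rho_0(\Gamma)=0$. We first compute the functionals $\phi s$.

Using the grading $V=V_{A'}\oplus V_{A''}\oplus V_T$, write $\phi\in V^*$ as $(y,x,t)$, where
$$\phi(\eta',\eta'',\tau)=\langle\eta',y\rangle+\langle\eta'',x\rangle+t\tau .$$
If $T=0$, put $t=1$; it plays no role. Elements of $\Delta_l$ have coordinates $(f,g,k)$ from (2.1). We identify
$$\Delta_l^*=\prod_i \mathrm M_{m_i,a_i}\times\mathrm M_{c_i,a_i}\times\mathrm{Sk}_{c_i}$$
by letting $(N_0,N,M)$ act as $\operatorname{tr}(fN_0)+\operatorname{tr}(gN)+\frac12\operatorname{tr}(kM)$, summed over $i$.

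Let $s\in S$ have parameters $u,b$ as in Lemma 3.3. By (3.1), the value of $\phi s$ at $(f,g,k)$ is
$$\langle fu+gb,y\rangle+\langle kb,\tilde x\rangle,\qquad \tilde x=x+\tfrac t2b.$$
By (4.1) and $k^*=-k$, this says
$$\phi s|_{\Delta_l}=\big(H(u,y),\ H(b,y),\ H(b,\tilde x)+H(\tilde x,b)\big).\tag{5.1}$$
If $t\ne0$, we can complete the square with $w=b+x/t$:
$$\phi s|_{\Delta_l}=\big(H(u,y),\ H(w,y)-t^{-1}H(x,y),\ tH(w,w)-t^{-1}H(x,x)\big).\tag{5.2}$$
Moreover, Lemma 3.3(2) gives:
$$\text{if } t\neq0,\text{ then }\phi S\subset\Gamma_l^*\text{ is the full preimage of its image in }\Delta_l^*.\tag{5.3}$$

**Theorem 5.1.** *Let $T$ be $0$ or $\mathbb G_m$. If every $i$ satisfies* (C1), *then $G(F)$ has* (LG).

*Proof.* Let $\Gamma$ be large, and let $\chi:\Gamma\to\mathbb Q_l/\mathbb Z_l$ be a character. The elements of $X$ that agree with $\chi$ on the finite group $\Gamma\cap G[l^\infty]$ form a nonempty open subset of $V^*$. Choose $\phi=(y,x,t)$ in it so that $t\ne0$ and each $y_i$ is free with $H(y_i,y_i)$ generic.

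The character $\chi-\phi\rho_0$ vanishes on $\Gamma_{tor}$, so it lifts to some $\psi:\Gamma\to\mathbb Q_l$. In (5.2) the parameters $u$ and $w$ are arbitrary. By Lemma 4.3 and (5.3), the set $\phi S$ is therefore dense in $\Gamma_l^*$.

Choose $s\in S$ with $\phi s-\psi\in\operatorname{Hom}(\Gamma,\mathbb Z_l)$. Then $\chi=\phi\circ(\rho_0+s)$ is detected. The theorem follows from Proposition 3.2. ∎

**Theorem 5.2.** *Let $T$ be $0$ or $\mathbb G_m$. Then $G(F)$ has* (LG$_{tor}$) *if and only if every $i$ satisfies* (C2) *or $n_i\le h_i$.*

*Proof.* Let $\Gamma$ be large, and put $V^*S=\{\phi s:\phi\in V^*,\ s\in S\}$. By (5.1) and (5.3), this is the preimage of $\prod\Sigma_i$ in $\Gamma_l^*$. In view of Lemma 4.2 and Proposition 3.2, it suffices to prove the following: $V^*S$ is dense if and only if every character $\Gamma\to\mathbb Q_l/\mathbb Z_l$ vanishing on torsion is detected.

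Suppose that $V^*S$ is dense. Lift such a character $\chi$ to $\psi\in\Gamma_l^*$, and choose $\phi,s$ with $\phi s-\psi\in\operatorname{Hom}(\Gamma,\mathbb Z_l)$. Let $\theta$ act as $l^j$ on $V_A$ and as $l^{2j}$ on $V_T$. By (3.1), $\theta^{-1}s\in S$. For large $j$ we have $\phi\theta\in l^\nu X$, so $\phi\theta$ kills $\rho_0(\Gamma)$. Hence $\chi=\phi\theta\circ(\rho_0+\theta^{-1}s)$ is detected.

Conversely, let $\psi\in\Gamma_l^*$, and suppose that all the characters $l^{-j}\psi\bmod\mathbb Z_l$ are detected. Then
$$l^{-j}\psi-\phi_js_j\in\operatorname{Hom}(\Gamma,l^{-\nu}\mathbb Z_l)$$
for suitable $\phi_j\in X$ and $s_j\in S$. Thus $\psi=\lim_j(l^j\phi_j)s_j$. ∎

**Corollary 5.3.** *Let $A/F$ be an abelian variety with all $e_i\le h_i$, the invariants being taken over $F$ or over some finite extension. Let $P\in A(F)$, and let $\Lambda\subset A(F)$ be any subgroup. If $r_v(P)\in r_v(\Lambda)$ for almost all $v$, then $P\in\Lambda$.*

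*Proof.* All $c_i$ vanish, so Theorem 5.1 applies over that field. ∎

**Remark 5.4.** In the positive statements, "almost all $v$" can be replaced by "all $v$ in a set of density one". This is clear from the proof of Proposition 3.2.

## 6. Counterexamples to detecting linear dependence

*The case of toric rank at least two.* The following is a variant of the examples in [Sch] and [JP].

**Proposition 6.1.** *If $G$ contains $\mathbb G_m^2$ over $F$, then $G(F)$ does not have* (LG$_{tor}$).

*Proof.* Let $\Gamma=\{(2^{x_1}3^{x_2},2^{x_3}3^{x_4}):x_1,\dots,x_4\in\mathbb Z\}$. Let $\Lambda$ be the subgroup of index two where $x_1+x_4$ is even, and let $P=(2,1)$.

For $v\nmid6$, the classes of $2$ and $3$ generate a cyclic group. So there is a relation $2^x3^y\equiv1\bmod v$ with $x$ or $y$ odd. One of $(2^x3^y,1)$ and $(1,2^x3^y)$ then lies in the coset $P\Lambda$, and it reduces to the identity. Hence $r_v(P)\in r_v(\Lambda)$. But $P\notin\Lambda$, and $\Gamma$ is torsion free. ∎

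*The case of extensions by $\mathbb G_m$.*

**Proposition 6.2.** *Let $T=\mathbb G_m$, and take the invariants over $F$. Suppose that some $i$ has $a_i\le h_i$ but fails* (C1). *Then $G(F(G[l^j]))$ fails* (LG) *for some prime $l$ and some $j$.*

*Proof.* Take $l$, $y$ and $M$ from Lemma 4.4, with blocks $N,M'$ as in (4.2). Choose $\Gamma$ with $\Gamma_{\mathbb Q}=\Delta$. We may multiply $y$ by a power of $l$ and $M$ by the square of that power. So we may assume that $\phi=(y,0,t)$ lies in $X$ for some $t\ne0$, its components at the other indices being zero.

Let $\psi_j\in\Delta_l^*$ have $i$-th component
$$(0,\ l^{-j}N,\ l^{-2j}tM'),$$
and all other components zero. Suppose that every group $\Gamma_j=\Gamma+G[l^j]$ has (LG). By Proposition 3.2 there are $\phi_j\in X$ and $s_j\in S$ with
$$\phi\rho_0+\psi_j\equiv\phi_j\rho_0+\phi_js_j\pmod{\mathbb Z_l}\quad\text{on }\Gamma_j.$$
Restriction to $G[l^j]$ gives $\phi_j-\phi\in l^jX$. Hence $\phi_j=(y_j,x_j,t_j)$ tends to $(y,0,t)$. For $j\ge\nu$ it also follows that $\phi_js_j-\psi_j\in\operatorname{Hom}(\Gamma,\mathbb Z_l)$.

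Now pass to the $i$-th components. Formula (5.2) provides $w_j\in W_i^{c_i}$ such that
$$H(w_j,y_j)-l^{-j}N\qquad\text{and}\qquad t_jH(w_j,w_j)-l^{-2j}tM'$$
remain bounded. So the Gram matrices of $(y_j,l^jw_j)$ converge to $M$. This contradicts Lemma 4.4. ∎

*Proof of Theorems A and B.* Theorem B follows from Theorems 5.1 and 5.2 and Proposition 6.1.

For Theorem A, note that $G(\overline F)$ has either property if and only if $G(L)$ has it for all sufficiently large finite extensions $L/F$. For such $L$ the torus is split, and the invariants over $L$ are those over $\overline F$. Also $n_i>h_i$ for all $i$, since $A_i(\overline F)$ has infinite rank. So Theorem B gives part 2 and the sufficiency in part 1.

If (LG) holds, then so does (LG$_{tor}$), and hence $\dim T\le1$ and all $a_i\le h_i$. For $T=0$ this is (C1). For $T=\mathbb G_m$, condition (C1) follows from Proposition 6.2. ∎

*The case of cyclic subgroups.* On a nonsplit extension of a CM elliptic curve, the failure of (LG) can be seen directly. We use the identity
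$$nR_\varphi(y)=e_n(\varphi y,y)\in\mathbb G_m\qquad(y\in A^\vee[n]),\tag{6.1}$$
where $e_n$ now denotes the Weil pairing. It holds over any base [BE, Prop. 3.3]. Orders of reductions of Ribet points have also been studied by K.-H. Nguyen-Dang [ND].

**Proposition 6.3.** *Let $\omega$ be a primitive cube root of unity, and let $F=\mathbb Q(\omega)$. There are a semiabelian surface $G/F$, an infinite cyclic group $\Lambda\subset G(F)$, and a point $P\in G(F)\setminus\Lambda$ such that $r_v(P)\in r_v(\Lambda)$ for all $v\nmid6$.*

*Proof.* Let $E$ be the curve $y^2=x^3-2$, identified with its dual. Let $G$ be the extension of $E$ by $\mathbb G_m$ given by the nontorsion point $q=(3,5)$. Put
$$R=R_\omega(q),\qquad P=-1\in\mathbb G_m(F),\qquad\Lambda=\mathbb Z(R+P).$$
The point $\pi R=(\omega-\bar\omega)q$ has infinite order. So $\Lambda$ is infinite cyclic and does not contain $P$, which has order two.

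Let $v\nmid6$, and denote reductions by the same letters. Let $n=2^jm$, with $m$ odd, be the order of $q$. By (6.1) and the compatibility of Weil pairings,
$$mnR=e_{2^j}(\omega mq,\,mq).$$
The automorphism $\omega$ fixes no nonzero point of $E[2]$. Hence $mq$ and $\omega mq$ form a basis of $E[2^j]$, and $mnR$ is a primitive $2^j$-th root of unity.

If $j=0$, then $mn$ is odd and $mn(R+P)=P$. If $j\ge1$, then $n$ is even and $2^{j-1}mn(R+P)=P$. ∎

## 7. Detecting linear dependence over a fixed number field

By Theorem A, property (LG) for $G(\overline F)$ depends only on the isogeny class of $G$. By Theorem B, so does (LG$_{tor}$) for $G(F)$ when $T$ is split. Property (LG) for $G(F)$ depends on the rational torsion as well.

**Proposition 7.1.** *Let $B/F$ be an abelian variety of dimension $g$ with $\operatorname{End}_F(B)=\mathbb Z$, and let $e>2g$. Then $B^e(F)$ has* (LG) *if and only if $B(F)$ can be generated by $2g$ elements.*

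*Proof.* Suppose that more than $2g$ generators are needed. Then for some $l$ there is a surjection $(\chi_1,\dots,\chi_{2g+1}):B(F)\to(\mathbb Z/l)^{2g+1}$. It factors through no good reduction, since $r_v(B(F))$ is generated by $2g$ elements. So the character $(P_1,\dots,P_e)\mapsto\sum_{j\le 2g+1}\chi_j(P_j)$ of $B^e(F)$ is not detected, and (LG) fails by Proposition 3.2.

Suppose that $2g$ generators suffice, and fix $l$ and $j\geq1$. For $G=B$ and $\Gamma=B(F)$, Lemma 3.3 gives $\rho_0+S=\mathcal E$. We have
$$\operatorname{rank}B(F)+\dim_{\mathbb F_l}B(F)[l]\le2g.$$
So some $\rho\in\mathcal E$ sends a basis of a free complement of $B(F)_{tor}$ to independent points of order $l^j$ whose span meets $B(F)$ trivially. Its kernel on $B(F)$ lies in $l^jB(F)$.

By Theorem 3.1(2), the kernel of $r_v$ on $B(F)$ lies in $l^jB(F)$ for infinitely many $v$. Every character of $B^e(F)$ killed by $l^j$ factors through these reductions. Property (LG) follows as in Proposition 3.2. ∎

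**Remark 7.2.** The curves $E:y^2=x^3-25x$ and $E':y^2=x^3+100x$ are isogenous over $\mathbb Q$, with
$$E(\mathbb Q)\cong\mathbb Z\oplus(\mathbb Z/2)^2,\qquad E'(\mathbb Q)\cong\mathbb Z\oplus\mathbb Z/2.$$
By Theorem B, both $E^3(\mathbb Q)$ and $E'^3(\mathbb Q)$ have (LG$_{tor}$). By Proposition 7.1, only the second has (LG).
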